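\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of a stronger bound for the centerline depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The half-space depth of a line, with respect to a Borel probability measure in $\mathbb R^d$, is the infimum of the measures of the closed
half-spaces containing it. The Rado Centerpoint Theorem provides a line of depth at least $\tfrac1d$. Magazinov and P\'or raised this to
$\tfrac1d+\tfrac1{3d^3}$ for $d\ge3$.

We give a short proof of their theorem, with the larger constant $\tfrac{2}{2d-1}=\tfrac1d+\tfrac1{d(2d-1)}$, which is optimal for $d=3$.
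The argument applies directly to arbitrary measures. Its geometric core is a single exchange of a vertex in a simplex.
It follows that for $0<k<d-1$ some $k$-flat has depth at least $\tfrac{2}{2(d-k)+1}$.
\end{abstract}

\section{Introduction}

Given a Borel probability measure $\mu$ in $\mathbb R^d$, the {\it half-space depth} of a $k$-flat $\alpha$, where $0\le k<d$, is the number
$$\depth(\alpha)=\inf\{\mu(H): \text{$H\supset\alpha$ is a closed half-space}\}.$$
For points, the best general lower bound is classical.

\begin{thm*}[Rado,~\cite{rad}]
Every Borel probability measure in $\mathbb R^d$ has a point of depth at least $\tfrac1{d+1}$.
\end{thm*}

For flats of higher dimension the expected answer is the following.

\begin{conj*}[Bukh, Matou\v{s}ek, Nivasch,~\cite{bmn}]
If $0\le k<d$, then every Borel probability measure in $\mathbb R^d$ has a $k$-flat of depth at least $\tfrac{k+1}{k+d+1}$.
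\end{conj*}

Besides Rado's case $k=0$ and the easy case $k=d-1$, this is known for $k=d-2$~\cite{bmn}. Bukh and Nivasch~\cite{bn} showed that for lines
the conjectured value $\tfrac2{d+2}$ is an upper bound.

Applying Rado's theorem to a projection of $\mu$ gives a $k$-flat of depth at least $\tfrac1{d-k+1}$. This is known as the {\it Rado bound}.
Magazinov and P\'or~\cite{mp} proved that it can be exceeded whenever $0<k<d-1$. Their main theorem gives, for $d\ge3$, a line of depth at least
$\tfrac1d+\tfrac1{3d^3}$. Blagojevi\'c, Karasev and Magazinov~\cite{bkm} later obtained a version for several measures, which has the same constant and
relies on the geometric lemmas of~\cite{mp}.

We prove the theorem of Magazinov and P\'or in a stronger form.

\begin{thm}\label{thm:main}
Let $d\ge3$. Every Borel probability measure $\mu$ in $\mathbb R^d$ has a line $\ell$ with
$$\depth(\ell)\ge\frac2{2d-1}=\frac1d+\frac1{d(2d-1)}>\frac1d+\frac1{3d^3}.$$
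\end{thm}

For $d=3$ we recover the value $\tfrac25$ of~\cite{bmn}, which is optimal by~\cite{bn}. For $d\ge4$ the bound appears to be new, although it remains
below the conjectured one. As in~\cite{mp}, the case of lines implies a bound for flats.

\begin{cor}\label{cor:main}
Let $1\le k\le d-2$. Every Borel probability measure in $\mathbb R^d$ has a $k$-flat of depth at least $\tfrac2{2(d-k)+1}$.
\end{cor}

\begin{proof}[Reduction to Theorem~\ref{thm:main}]
Project the measure orthogonally onto a subspace of dimension $d-k+1\ge3$, and take the line that Theorem~\ref{thm:main} provides there.
Its preimage is a $k$-flat of the same depth.
\end{proof}

The plan of the proof is due to Magazinov and P\'or: if no line is deep, then one can place a simplex in each hyperplane $u^\perp$, continuously
in $u$, and this is topologically impossible. The simplification is in the construction of the simplex, which takes up most of~\cite{mp}.
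There one smooths the measure, studies its Tukey medians, matches tuples of cones by Hall's theorem, assigns a central ray to each cone, orders all
the tuples consistently, and averages over them. We work with single half-spaces instead. Those of small measure through a suitable center fall into
$d$ classes, and two of them are in the same class exactly when their intersection has large measure. Integrating the normal vector over each class gives the simplex.

No result of~\cite{mp} or~\cite{bkm} is assumed. We use the theorems of Carath\'eodory and Brouwer, and two textbook facts about spheres recalled in
Section~\ref{sect:top}. Section~\ref{sect:statements} states two geometric lemmas, Section~\ref{sect:top} gives the topological one, and
Section~\ref{sect:deduction} combines them. The geometric lemmas are proved in Sections~\ref{sect:balance} and~\ref{sect:exchange}.

\section{Geometric part: two lemmas}\label{sect:statements}

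Fix $d\ge3$ and put
$$a=\frac2{2d-1},\qquad\text{so that}\qquad 1-(d-1)a=\frac a2 .$$

For $u\in\mathbb S^{d-1}$ let $\mathbb S_u$ be the unit sphere of $u^\perp$, and let $dn$ be the uniform probability measure on $\mathbb S_u$.
For $u$ near a given $u_0$, let $Q_u$ be the rotation of $\mathbb R^d$ in the plane of $u_0$ and $u$ that takes $u_0$ to $u$, with $Q_{u_0}$ the identity.
It depends continuously on $u$, and
\begin{equation}\label{eq:rotate}
\int_{\mathbb S_u}f(n)\,dn=\int_{\mathbb S_{u_0}}f(Q_un)\,dn .
\end{equation}
Hence the integral over $\mathbb S_u$ of a jointly continuous function is continuous in $u$ and in any other parameters.

\subsection{Balanced centers}

The first lemma selects a line $c(u)+\mathbb Ru$ in each direction. It takes the place of the Tukey median used in~\cite{mp}.

\begin{lem}[Balancing Lemma]\label{lem:balance}
Suppose that every line has depth less than $a$ with respect to a Borel probability measure $\mu$ in $\mathbb R^d$. Then there are points
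$c(u)\in u^\perp$ and functions $w_u:\mathbb S_u\to[0,\infty)$, for $u\in\mathbb S^{d-1}$, with the following properties.
\begin{enumerate}
\item $c(-u)=c(u)$, $w_{-u}=w_u$, and $w_u(n)$ is jointly continuous in $u$ and $n$.
\item $w_u(n)>0$ if and only if $\mu\{y:\langle y-c(u),n\rangle\ge0\}<a$. For each $u$ this holds for some $n\in\mathbb S_u$.
\item $\int_{\mathbb S_u}w_u(n)\,n\,dn=\mathbf 0$.
\end{enumerate}
\end{lem}

\subsection{Classes of light half-spaces}

Let $\nu$ be a Borel probability measure in a Euclidean space $V$ of dimension $d-1$. For a unit vector $n\in V$ write
$H(n)=\{y\in V:\langle y,n\rangle\ge0\}$. Call $H(n)$ {\it light} if $\nu(H(n))<a$, and let $N$ be the set of all unit vectors $n$ for which $H(n)$ is light.

A {\it frame} is a $d$-element set $\{n_1,\ldots,n_d\}\subseteq N$ whose convex hull contains $\mathbf 0$. To a frame we attach the closed cones
$$K_i=\Bigl\{-\sum_{j\ne i}\lambda_jn_j:\lambda_j\ge0\Bigr\},\qquad i=1,\ldots,d.$$

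\begin{lem}[Exchange Lemma]\label{lem:exchange}
In this notation:
\begin{enumerate}
\item If $A\subseteq N$ and $\mathbf 0\in\conv A$, then $A$ contains a frame.
\item For every frame, the sets $N\cap K_1,\ldots,N\cap K_d$ partition $N$, and $n_i\in K_i$.
\item All frames give the same partition, up to the order of its parts.
\end{enumerate}
\end{lem}

We call these parts the {\it classes} of $N$. By assertions 2 and 3, every frame meets every class.

\section{Topological part}\label{sect:top}

The next lemma is essentially the topological lemma of~\cite{mp}, whose form is credited there to R.~Karasev. We keep the idea of adding two sheets of a
covering, and finish with the degree of a map in place of Stiefel--Whitney classes. The two facts we need are these: a covering of $\mathbb S^{d-1}$
has a continuous section when $d\ge3$, since this sphere is simply connected~\cite[\S1.3]{hat}; and a continuous map $g:\mathbb S^{d-1}\to\mathbb S^{d-1}$
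with $g(-u)=g(u)$ has even degree~\cite[\S2.2, Exercise~14]{hat}.

\begin{lem}\label{lem:top}
For $d\ge3$ there is no family of $d$-element sets $T(u)\subset u^\perp$, $u\in\mathbb S^{d-1}$, such that
\begin{enumerate}
\item $T(-u)=T(u)$;
\item $e+e'\ne\mathbf 0$ for all $e,e'\in T(u)$, equal or not;
\item near each point of the sphere, $T(u)=\{e_1(u),\ldots,e_d(u)\}$ for some continuous functions $e_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By condition 3, the set $\{(u,e):e\in T(u)\}$ is a $d$-fold covering of $\mathbb S^{d-1}$. So there is a continuous choice $e(u)\in T(u)$ on the whole sphere.
By conditions 1 and 2, the map
$$g(u)=\frac{e(u)+e(-u)}{|e(u)+e(-u)|}$$
is well defined. It satisfies $g(-u)=g(u)$, so its degree is even. But $g(u)\perp u$, so $u\cos t+g(u)\sin t$, $0\le t\le\tfrac\pi2$, is a homotopy
from the identity to $g$, and the degree is $1$.
\end{proof}

\section{Deduction of Theorem~\ref{thm:main} from Lemmas~\ref{lem:balance}, \ref{lem:exchange} and~\ref{lem:top}}\label{sect:deduction}

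Suppose that every line has depth less than $a$, and take $c(u)$ and $w_u$ from Lemma~\ref{lem:balance}. We construct a family forbidden by Lemma~\ref{lem:top}.

We shall twice use the following observation. If $f\ge0$ is an integrable function on $\mathbb S_u$ with $\int f\,dn>0$, then
\begin{equation}\label{eq:mean}
\int_{\mathbb S_u}f(n)\,n\,dn=\mathbf 0\quad\Longrightarrow\quad\mathbf 0\in\conv\{n:f(n)>0\}.
\end{equation}
Indeed, otherwise some nonzero $z\in u^\perp$ has $\langle z,n\rangle\ge0$ wherever $f(n)>0$. Since $\langle z,n\rangle\ne0$ almost everywhere,
the integral then has positive scalar product with $z$.

\medskip
\noindent{\bf Construction.} Project $\mu$ orthogonally onto $V=u^\perp$ and translate it by $-c(u)$. Apply Lemma~\ref{lem:exchange} to the resulting
measure $\nu$. By Lemma~\ref{lem:balance}, the set $N$ is the nonempty open set $\{n\in\mathbb S_u:w_u(n)>0\}$, and $\mathbf 0\in\conv N$ by~\eqref{eq:mean}.
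Thus $N$ contains a frame and splits into classes $N_1,\ldots,N_d$. Each class is nonempty and open, because $N_i=N\setminus\bigcup_{j\ne i}K_j$. Put
$$e_i=\int_{N_i}w_u(n)\,n\,dn,\qquad T(u)=\{e_1,\ldots,e_d\}.$$
The set $T(u)$ does not depend on the frame. The directions $u$ and $-u$ give the same $\nu$ and the same weight, so $T(-u)=T(u)$.

\medskip
\noindent{\bf Nondegeneracy.} We have $e_1+\ldots+e_d=\mathbf 0$ by property 3 of Lemma~\ref{lem:balance}. Suppose that $\sum\lambda_ie_i=\mathbf 0$ with coefficients
that are not all equal. Subtracting the smallest coefficient from each of them, we may assume that all are nonnegative, one is zero and one is positive.
Apply~\eqref{eq:mean} to the function equal to $\lambda_iw_u$ on $N_i$ and to zero outside $N$. It shows that the union of the classes with $\lambda_i>0$
has $\mathbf 0$ in its convex hull, and so contains a frame. This frame misses a class, which is impossible.

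Hence every linear dependence among the $e_i$ has equal coefficients. Since $d\ge3$, the $e_i$ are distinct, and $e_i+e_j\ne\mathbf 0$ for all $i$ and $j$.

\medskip
\noindent{\bf Continuity.} Fix $u_0$ and a frame $\{n_1,\ldots,n_d\}$ for $u_0$, with cones $K_i$. For $u$ near $u_0$ all the numbers $w_u(Q_un_i)$ are
positive. So $\{Q_un_1,\ldots,Q_un_d\}$ is a frame for $u$, with cones $Q_uK_i$. As $w_u$ vanishes outside $N$, formula~\eqref{eq:rotate} shows that
$T(u)$ consists of the vectors
$$e_i(u)=\int_{\mathbb S_{u_0}\cap K_i}w_u(Q_un)\,Q_un\,dn,\qquad i=1,\ldots,d.$$
These are continuous in $u$.

The family $T(u)$ thus satisfies all the conditions of Lemma~\ref{lem:top}. This contradiction proves Theorem~\ref{thm:main}. \qed

\section{The balanced center of a projection}\label{sect:balance}

Here we prove Lemma~\ref{lem:balance}. The center will be the unique zero of a monotone vector field.

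Write $H(n,t)=\{y\in\mathbb R^d:\langle y,n\rangle\ge t\}$ and
$$Z=\{(n,t)\in\mathbb S^{d-1}\times\mathbb R:\mu(H(n,t))\ge a\}.$$
The set $Z$ is closed: if $(n_k,t_k)\to(n,t)$, then a point lying in infinitely many $H(n_k,t_k)$ lies in $H(n,t)$, whence
$\mu(H(n,t))\ge\limsup\mu(H(n_k,t_k))$. Choose $R>0$ so that the ball of radius $R$ about the origin has measure greater than $1-a$.
Since $1-a>a$, the set $Z$ contains all pairs with $t\le-R$, and it contains none with $t>R$. Define
$$W(n,t)=2^t\dist\bigl((n,t),Z\bigr),$$
using the Euclidean distance in $\mathbb R^{d+1}$. This continuous function has three properties.
\begin{enumerate}
\item[(W1)] $W\ge0$, and $W(n,t)>0$ if and only if $\mu(H(n,t))<a$.
\item[(W2)] If $s<t$, then $W(n,s)\le W(n,t)$, and the inequality is strict unless both sides vanish.
Indeed, decreasing the last coordinate maps $Z$ into itself, so the distance to $Z$ is nondecreasing in $t$.
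\item[(W3)] $t\,W(n,t)$ is bounded below, and tends to $+\infty$ as $t\to+\infty$, uniformly in $n$.
Indeed, $W(n,t)=0$ for $t\le-R$, and $W(n,t)\ge t-R$ for $t\ge R$.
\end{enumerate}
A closed half-space containing the line $x+\mathbb Ru$ contains $H(n,\langle x,n\rangle)$ for some $n\in\mathbb S_u$. So the hypothesis of the lemma gives
\begin{equation}\label{eq:light}
\text{for all $u$ and $x\in u^\perp$ there is $n\in\mathbb S_u$ with $W(n,\langle x,n\rangle)>0$.}
\end{equation}
Consider the vector field on $u^\perp$ given by
$$G_u(x)=\int_{\mathbb S_u}W(n,\langle x,n\rangle)\,n\,dn .$$
It is jointly continuous in $u$ and $x$.

\medskip
\noindent{\bf Existence of a zero.} We have
$$\langle G_u(x),x\rangle=\int_{\mathbb S_u}\langle x,n\rangle\,W(n,\langle x,n\rangle)\,dn.$$
For $x\ne\mathbf 0$ the cap $\{n\in\mathbb S_u:\langle x,n\rangle\ge|x|/2\}$ has a positive measure that depends only on $d$. By (W3) there is therefore $r>0$, independent of $u$,
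such that $\langle G_u(x),x\rangle>0$ whenever $|x|\ge r$. If $G_u$ had no zero, then $x\mapsto-rG_u(x)/|G_u(x)|$ would be a continuous map of the ball
$|x|\le r$ to itself with no fixed point, contrary to Brouwer's theorem. So $G_u$ has a zero, and all its zeros lie in this ball.

\medskip
\noindent{\bf Uniqueness.} Let $x\ne x'$ be points of $u^\perp$. With $t=\langle x,n\rangle$ and $t'=\langle x',n\rangle$,
$$\langle G_u(x)-G_u(x'),x-x'\rangle=\int_{\mathbb S_u}\bigl(W(n,t)-W(n,t')\bigr)(t-t')\,dn .$$
By (W2) the integrand is nonnegative, and it is positive where $W(n,t)>0$ and $t\ne t'$. The first condition holds on a nonempty open set
by~\eqref{eq:light}, and the second holds almost everywhere. Hence $G_u(x)\ne G_u(x')$.

\medskip
Let $c(u)$ be the zero of $G_u$. The map $c$ is bounded and has a closed graph, so it is continuous. Also $c(-u)=c(u)$, because $G_{-u}=G_u$.
Put $w_u(n)=W(n,\langle c(u),n\rangle)$. Property 1 is now clear, property 2 follows from (W1) and~\eqref{eq:light}, and property 3 is the equation
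$G_u(c(u))=\mathbf 0$. \qed

\section{Exchanging a vector in a frame}\label{sect:exchange}

It remains to prove Lemma~\ref{lem:exchange}. The cells defined below are the cones $B_i$ of~\cite{mp}, and the lemma plays the role of the Bijection Lemma
there. The exchange itself is the usual pivot step of linear programming.

\medskip
\noindent{\bf Assertion 1.} Let $A\subseteq N$ be finite, with $\mathbf 0\in\conv A$. No point $y$ has $\langle y,n\rangle<0$ for all $n\in A$, so the
half-spaces $H(n)$, $n\in A$, cover $V$. They are light and $(d-1)a<1$, so $|A|\ge d$.

By Carath\'eodory's theorem, any set with $\mathbf 0$ in its convex hull has an affinely independent subset with the same property. Such a subset of $N$ has at most $d$
elements, and so exactly $d$. This proves assertion 1. It also shows that every frame is the vertex set of a $(d-1)$-simplex with $\mathbf 0$ in its interior.
Consequently the cones $K_i$ of a frame cover $V$, and $n_i\in K_i$.

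\medskip
\noindent{\bf Assertions 2 and 3.} Define the {\it cells} of a frame $F=\{n_1,\ldots,n_d\}$ by
$$B_i=V\setminus\bigcup_{j\ne i}H(n_j).$$
Then $B_i\subseteq H(n_i)$ and
$$\nu(B_i)>1-(d-1)a=\frac a2 .$$

Let $n\in N\cap K_i$. Then $\mathbf 0$ lies in the convex hull of $n$ and the $n_j$ with $j\ne i$, so replacing $n_i$ by $n$ gives another frame.
Its half-spaces cover $V$, and hence $H(n)\supseteq B_i$. In particular, every light half-space contains a cell of every frame.

We claim that for $n\in N\cap K_i$ and $n'\in N\cap K_j$,
\begin{equation}\label{eq:key}
\nu\bigl(H(n)\cap H(n')\bigr)>\frac a2\quad\Longleftrightarrow\quad i=j .
\end{equation}
If $i=j$, then both half-spaces contain $B_i$, and the inequality holds.

Let $i\ne j$, and let $F'$ be the frame obtained from $F$ by replacing $n_i$ by $n$. The light half-space $H(n')$ contains $B_j$, and it also contains a cell $B'$
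of $F'$. Both cells have measure greater than $a/2$, so they intersect. Therefore $B'$ meets $H(n_j)$. But a cell meets only one of the half-spaces of its own frame,
and $n_j$ and $n$ are distinct elements of $F'$. So $B'$ is disjoint from $H(n)$, and
$$\nu\bigl(H(n)\cap H(n')\bigr)\le\nu(H(n'))-\nu(B')<\frac a2 .$$
This proves~\eqref{eq:key}.

Taking $n'=n$ in~\eqref{eq:key} shows that no $n\in N$ lies in two different cones $K_i$, which completes assertion 2. The left-hand side
of~\eqref{eq:key} does not involve $F$, which gives assertion 3. \qed

\begin{thebibliography}{9}

\bibitem{bkm} P.~V.~M.~Blagojevi\'c, R.~Karasev, A.~Magazinov, {\it A center transversal theorem for an improved Rado depth}, arXiv:1606.08225.

\bibitem{bmn} B.~Bukh, J.~Matou\v{s}ek, G.~Nivasch, {\it Stabbing simplices by points and flats}, Discrete Comput. Geom. 43 (2010), 321--338.

\bibitem{bn} B.~Bukh, G.~Nivasch, {\it Upper bounds for centerlines}, J. Comput. Geom. 3 (2012), 20--30.

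\bibitem{hat} A.~Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{mp} A.~Magazinov, A.~P\'or, {\it An improvement on the Rado bound for the centerline depth}, arXiv:1603.01641.

\bibitem{rad} R.~Rado, {\it A theorem on general measure}, J. London Math. Soc. 21 (1946), 291--300.

\end{thebibliography}

\end{document}
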